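\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short construction of closed embedded isoparametric self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riedler proved that every isoparametric hypersurface $M\subset S^n$ with equal
multiplicities gives rise to a closed embedded self-shrinker $S^1\times M$ in
$\R^{n+1}$. We give a short and elementary proof. Its main step is a single a priori
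estimate that keeps the curves of the shooting argument away from the focal set. This
makes it unnecessary to analyse how these curves degenerate.
\end{abstract}

\section{Introduction}

Let $\Sigma\subset\R^{n+1}$ be a closed hypersurface with position vector $X$, unit
normal $\nu$ and mean curvature $H=\operatorname{div}_\Sigma\nu$. The dilates
$\sqrt{1-2t}\,\Sigma$ move by mean curvature flow exactly when
\begin{equation}\label{eq:shrinker}
H=\langle X,\nu\rangle,
\end{equation}
and $\Sigma$ is then called a \emph{self-shrinker}. By Huisken's monotonicity formula
\cite{huisken}, self-shrinkers model the singularities of the flow. This article gives a
new proof of the following theorem of Riedler \cite{riedler}.

\begin{thmA}
Let $n\ge2$ and let $M\subset S^n$ be an isoparametric hypersurface whose multiplicities
satisfy $m_1=m_2$. Then $\R^{n+1}$ contains a closed embedded self-shrinker that is
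diffeomorphic to $S^1\times M$ and is a union of dilated leaves of the isoparametric
foliation determined by $M$.
\end{thmA}

The case $M=S^{n-1}$ is due to Angenent \cite{angenent} and the case $M=S^k\times S^k$ to
McGrath \cite{mcgrath}. Lai and Wei \cite{laiwei} recently extended Theorem A to
$\lambda$-hypersurfaces by following Riedler's argument. For $M=S^{n-1}$ there are other
existence proofs, by Drugan and Nguyen \cite{drugan} and by Peng \cite{peng1}.

We keep two ideas from this earlier work. One is Riedler's reduction to an equation for a
curve in a strip. The other is Angenent's shooting scheme: start perpendicular to the
axis of symmetry of the strip, and move the starting point until the curve also returns
perpendicularly. The difficulty is that the curves might instead run into the edge of the
strip, which corresponds to a focal submanifold. In \cite[Sections 4.3 and 4.4]{riedler}
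this is excluded in two separate situations by asymptotic estimates near the edge, with a
case distinction according to the multiplicity.

Here both situations are handled by one observation. A curve that returns to the axis as
a graph is cut into two halves by its highest point, and one of the halves does not cross
the line representing the round shrinking sphere. On that half all terms of the equation
have the same sign, and two integrations give a uniform bound for the height
(Subsection \ref{sec:height}). We also replace the multi-step analysis of distant
starting points in \cite[Section 4.2]{riedler} by a direct estimate. Apart from
M\"unzner's description of isoparametric foliations, the proof uses only calculus and the
basic theory of ordinary differential equations.

Section \ref{sec:reduction} derives the equation for the curve. Section
\ref{sec:shooting} deduces Theorem A from a proposition about its solutions, and Section
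\ref{sec:proof} proves that proposition.

\section{Reduction and profile equation}\label{sec:reduction}

\subsection{Isoparametric foliations}

As usual, an \emph{isoparametric hypersurface} of $S^n$ is a closed connected
hypersurface with constant principal curvatures. Its parallel hypersurfaces are the
regular leaves of the associated foliation, and the two focal submanifolds are the
singular leaves. Let $g$ be the number of distinct principal curvatures. The hypothesis
$m_1=m_2$ says that they all have the same multiplicity $m\ge1$, so that $n-1=gm$. We take
principal curvatures to be the eigenvalues of the differential of the unit normal.

\begin{theorem}[M\"unzner \cite{muenzner}; see also {\cite[Chapter 3]{cecil}}]
Let $M$ be as in Theorem A. Its foliation has a regular leaf $M_0$, with unit normal $N$
in $S^n$, such that
\[
E(p,\varphi)=\cos\varphi\;p+\sin\varphi\;N(p)
\]
maps $M_0\times(-\frac\pi{2g},\frac\pi{2g})$ diffeomorphically onto the complement of the
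focal submanifolds. The regular leaves are the hypersurfaces $M_\varphi=E(M_0,\varphi)$.
With respect to the unit normal $E_\varphi=\partial_\varphi E$, the principal curvatures
of $M_\varphi$ are $\cot\bigl(\varphi+\frac{(2j-1)\pi}{2g}\bigr)$, $j=1,\dots,g$, each
with multiplicity $m$.
\end{theorem}

In particular $M_0$ is diffeomorphic to $M$. By the identity
$\sum_{j=0}^{g-1}\cot(s+\frac{j\pi}g)=g\cot(gs)$, the mean curvature of $M_\varphi$ in
$S^n$ is $-gm\tan(g\varphi)$.

\subsection{The equation for the profile curve}

Put $f(x)=\frac ng(e^{2x/g}-1)$. We will use that
\[
f(0)=0,\qquad f'>0,\qquad f>-\tfrac ng,\qquad f(x)\to\infty\ \text{ as }x\to\infty.
\]
For $(x,y)$ in the strip $\mathcal S=\R\times(-\frac\pi2,\frac\pi2)$ and $\theta\in\R$
consider the system
\begin{equation}\label{eq:ode}
x'=-\cos\theta,\qquad y'=\sin\theta,\qquad
\theta'=-f(x)\sin\theta-m\tan y\,\cos\theta. \tag{$*$}
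\end{equation}
Up to a change of variables this is the geodesic equation of \cite{riedler}. We derive it
by computing principal curvatures, as in \cite{laiwei}.

\begin{proposition}\label{prop:reduction}
If \eqref{eq:ode} has a solution for which $(x,y)$ is periodic and traces a simple closed
curve, then the conclusion of Theorem A holds.
\end{proposition}

\begin{proof}
Set $r=\sqrt n\,e^{x/g}$ and $\varphi=y/g$. The map $(p,x,y)\mapsto rE(p,\varphi)$ is a
diffeomorphism from $M_0\times\mathcal S$ onto an open subset of $\R^{n+1}$. Hence
$X(p,t)=r(t)E(p,\varphi(t))$ defines an embedding of $M_0\times S^1$, whose image is the
union of the dilated leaves $r(t)M_{\varphi(t)}$. The vectors $E$ and $E_\varphi$ are
orthonormal and normal to the leaves, and
$\partial_tX=\frac rg(-\cos\theta\,E+\sin\theta\,E_\varphi)$. So
$\nu=\sin\theta\,E+\cos\theta\,E_\varphi$ is a unit normal of $X$. From
$\partial_\varphi E_\varphi=-E$ we get
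\[
\partial_t\nu=\frac{\sin\theta-g\theta'}{r}\,\partial_tX .
\]
Along the leaves, each principal curvature $\lambda$ of $M_\varphi$ gives the principal
curvature $(\sin\theta+\lambda\cos\theta)/r$ of $X$. Summing and using \eqref{eq:ode},
\[
rH=n\sin\theta-g\theta'-gm\tan y\,\cos\theta=(n+gf(x))\sin\theta
=r^2\sin\theta=r\langle X,\nu\rangle .
\]
This is \eqref{eq:shrinker}.
\end{proof}

\subsection{Elementary properties and symmetry}

The lines $x=0$ and $y=0$ are traced by solutions of \eqref{eq:ode}. They correspond to
the round sphere and to the cone over $M_0$. By uniqueness, no other solution is tangent
to either line.

\begin{lemma}\label{lem:basic}
Let $(x,y,\theta)$ solve \eqref{eq:ode}.
\begin{enumerate}[(i)]
\item If $x\not\equiv0$, then $\theta'\ne0$ whenever $|\theta|=\frac\pi2$.
\item On an interval where $y>0$, the function $\theta$ has at most one zero, and there
it passes from positive to negative values.
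\item $t\mapsto(x(-t),-y(-t),\pi-\theta(-t))$ also solves \eqref{eq:ode}.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\theta|=\frac\pi2$ and $\theta'=0$, then $f(x)=0$ and the solution is tangent to the
line $x=0$. This gives (i). At a zero of $\theta$ with $y>0$ we have
$\theta'=-m\tan y<0$, which gives (ii). Part (iii) follows by substitution.
\end{proof}

\section{Existence of a closed profile curve}\label{sec:shooting}

\begin{defn}
For $a\ge0$ let $\gamma_a=(x,y,\theta)$ be the maximal solution of \eqref{eq:ode} with
$\gamma_a(0)=(a,0,\frac\pi2)$. Let $T=T(a)\in(0,\infty]$ be the supremum of all $t>0$ such
that, on $(0,t)$, the solution is defined and $y>0$.
\begin{enumerate}[(i)]
\item $\gamma_a$ \emph{returns} if $T<\infty$ and $\gamma_a$ is defined at time $T$.
\item $a>0$ is \emph{admissible} if $\gamma_a$ returns and $|\theta|<\frac\pi2$ on
$(0,T]$.
\end{enumerate}
\end{defn}

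If $\gamma_a$ returns then $y(T)=0$, and $y'(T)<0$ because the curve is not tangent to the
line $y=0$. For an admissible $a$ the curve is an arch, graphical over the $x$-axis, that
is traversed from right to left and lands at an oblique angle. We look for an arch that
lands at a right angle.

\begin{proposition}\label{prop:key}
The following hold.
\begin{enumerate}[(i)]
\item If $a>0$ and $\gamma_a$ satisfies $|\theta|<\frac\pi2$ on $(0,T)$ and
$\sup_{(0,T)}y<\frac\pi2$, then $\gamma_a$ returns.
\item Every sufficiently large $a$ is admissible.
\item There is a constant $c<\frac\pi2$ such that $y\le c$ on $[0,T(a)]$ for every
admissible $a$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{sec:proof}. By (ii) we may define
\[
a_*=\inf\{a>0\mid a\text{ is admissible}\}\in[0,\infty).
\]
Recall that solutions depend continuously on $a$, in the $C^1$ topology on compact time
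intervals.

\begin{proposition}\label{prop:arch}
The solution $\gamma_{a_*}$ returns, with $|\theta|<\frac\pi2$ on $(0,T)$ and
$\theta(T)=-\frac\pi2$.
\end{proposition}

\begin{proof}
Choose admissible $a_k\to a_*$, write $\gamma_{a_*}=(x,y,\theta)$, and fix
$0<\tau<T=T(a_*)$. Since $y>0$ on $(0,\tau]$ and $y'(0)=1$, we have $T(a_k)>\tau$ for
large $k$. Passing to the limit and using Proposition \ref{prop:key}(iii) gives
\[
y\le c\quad\text{and}\quad|\theta|\le\tfrac\pi2\qquad\text{on }[0,T).
\]
The first inequality shows that $a_*>0$, because $\gamma_0(t)=(0,t,\frac\pi2)$ violates
it. By Lemma \ref{lem:basic}(i) the second inequality is then strict on $(0,T)$. So
$\gamma_{a_*}$ returns by Proposition \ref{prop:key}(i), and $-\frac\pi2\le\theta(T)<0$.

Suppose that $\theta(T)>-\frac\pi2$. For a small $\epsilon>0$ we then have
$y(T+\epsilon)<0$ and $|\theta|<\frac\pi2$ on $(0,T+\epsilon]$. Both properties persist
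for $a$ close to $a_*$; near $t=0$ this uses $\theta'(0)=-f(a_*)<0$. Thus all $a$ close
to $a_*$ are admissible, which contradicts the definition of $a_*$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:basic}(iii) and uniqueness,
$\gamma_{a_*}(-t)=(x(t),-y(t),\pi-\theta(t))$. Hence
$\gamma_{a_*}(-T)=\gamma_{a_*}(T)+(0,0,2\pi)$, and $(x,y)$ is periodic with period $2T$.
On $[0,T]$ the function $x$ is strictly decreasing, and $y>0$ in the interior. The other
half of the curve is the mirror image of this graph in the axis $y=0$. The curve is
therefore simple, and Proposition \ref{prop:reduction} applies.
\end{proof}

\begin{remark}
For $g=1$ the self-shrinker is a hypersurface of revolution, symmetric about a hyperplane
perpendicular to the axis of rotation. By the uniqueness theorem of Peng \cite{peng2} it
is Angenent's doughnut. For Riedler's construction this identification is
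\cite[Proposition B]{riedler}.
\end{remark}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

\subsection{Part (i): return in finite time}

This step is a shorter form of the arguments in \cite[Section 4.1]{riedler}. On $(0,T)$
we have $x\le a$, so $f(x)$ is bounded, and $\tan y$ is bounded by hypothesis. The
right-hand side of \eqref{eq:ode} is therefore bounded. If $T<\infty$, the solution stays
in a compact subset of $\mathcal S\times\R$ and extends to time $T$.

Suppose that $T=\infty$. By Lemma \ref{lem:basic}(ii), $\theta$ eventually has a fixed
sign, so $y$ is eventually monotone and has a limit $y_\infty$. Since $y''$ is bounded,
$y'\to0$. Thus $\theta\to0$ and $x\to-\infty$. Now \eqref{eq:ode} gives
$\theta'\to-m\tan y_\infty$, which forces $y_\infty=0$. As $y$ is positive, the eventual
sign of $\theta$ is negative. For large $t$ both terms in the equation for $\theta'$ are
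then negative. So $\theta$ is negative and decreasing, which contradicts $\theta\to0$.
\qed

\subsection{Part (ii): distant starting points}

Take $a>2$ so large that $\eta=\dfrac{\pi}{2f(a-2)}$ satisfies $\eta<\frac\pi2$ and
$\cos^m\eta>\frac ng\eta$. We show that the curve turns downwards at height at most
$\eta$, and that from such a height it cannot become vertical before it lands.

\emph{The ascent.} Since $\theta'(0)<0$, there is a maximal interval $(0,t_0)$ on which
$0<\theta<\frac\pi2$ and $x>a-2$. On it $x$ decreases, $y$ increases, and
\begin{equation}\label{eq:ascent}
-\theta'=f(x)\,y'+m\tan y\,|x'|>f(a-2)\,y'+y\,|x'| .
\end{equation}
Hence $\theta$ decreases, and integration gives $y\le\eta$. From $|x'|+y'\ge1$ we get
$t_0\le2+\eta$. So the solution is defined at $t_0$, and $\theta(t_0)=0$ or $x(t_0)=a-2$.

Suppose that $x(t_0)=a-2$, and let $t_1<t_0$ be the time at which $x=a-1$. On $(0,t_1]$
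we have $y'=\tan\theta\,|x'|\ge\theta(t_1)|x'|$, so $y(t_1)\ge\theta(t_1)$. Integrating
\eqref{eq:ascent} over $[t_1,t_0]$ gives
$\theta(t_1)-\theta(t_0)>y(t_1)\ge\theta(t_1)$. This is impossible, as
$\theta(t_0)\ge0$. Therefore $\theta(t_0)=0$.

\emph{The descent.} By Lemma \ref{lem:basic}(ii), $\theta<0$ on $(t_0,T)$. As long as
$\theta>-\frac\pi2$, the height $y$ decreases from $y(t_0)\le\eta$, and \eqref{eq:ode}
gives
\[
(\cos^my\,\cos\theta)'=f(x)\cos^my\,\sin^2\theta\ge-\tfrac ng|y'| .
\]
Integrating from $t_0$ we find $\cos\theta\ge\cos^my\,\cos\theta\ge\cos^m\eta-\frac ng\eta>0$.
So on all of $(t_0,T)$ the angle $\theta$ stays bounded away from $-\frac\pi2$, and
$y\le\eta$. By part (i), $\gamma_a$ returns, and $a$ is admissible. \qed

\subsection{Part (iii): the height bound}\label{sec:height}

Let $a$ be admissible. By Lemma \ref{lem:basic}(ii) the arch consists of an ascending
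half, where $\theta>0$, and a descending half, where $\theta<0$. They meet at the highest
point $(x_0,y_0)$. We may assume that $y_0>1$.

Consider the ascending half if $x_0\ge0$, and the descending half if $x_0<0$. Since $x$
decreases along the arch, $x$ and $\theta$ have the same sign on the chosen half. We
parametrise this half by $y\in[0,y_0)$ and let $\psi=\frac\pi2-|\theta|$ be its angle with
the vertical, so that $0<\psi<\frac\pi2$ for $0<y<y_0$. In both cases \eqref{eq:ode}
becomes
\begin{equation}\label{eq:half}
\frac{d|x|}{dy}=-\tan\psi,\qquad\frac{d\psi}{dy}=|f(x)|+m\tan y\,\tan\psi .
\end{equation}
Put
\[
\kappa=\min_{[-1,1]}f'>0,\qquad\delta=\int_1^{y_0}\sin\psi\,dy\in(0,1).
\]
We will bound $\delta$ from below by a multiple of itself.

For $0\le y\le1$, the first equation in \eqref{eq:half} gives
$|x|\ge\int_1^{y_0}\tan\psi\,dy\ge\delta$, and hence $|f(x)|\ge\kappa\delta$. Integrating
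the second equation over $[0,1]$ yields $\psi(1)\ge\kappa\delta$. Also, because $m\ge1$,
\[
\frac d{dy}(\sin\psi\,\cos y)=|f(x)|\cos\psi\,\cos y+(m-1)\sin\psi\,\sin y\ge0 .
\]
For $1\le y<y_0$ it follows that
\[
\sin\psi(y)\,\cos y\ge\sin\psi(1)\,\cos1\ge\frac{\psi(1)}4\ge\frac{\kappa\delta}4 .
\]
Divide by $\cos y$ and integrate over $[1,y_0]$ to obtain
\[
\delta\ge\frac{\kappa\delta}4\int_1^{y_0}\frac{dy}{\cos y},
\qquad\text{that is,}\qquad
\int_1^{y_0}\frac{dy}{\cos y}\le\frac4\kappa .
\]
The integral diverges as $y_0\to\frac\pi2$, and $\kappa$ does not depend on $a$. Hence
$y_0\le c$ for a constant $c<\frac\pi2$ depending only on $n$ and $g$. \qed

\end{document}
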